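\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\d{{\rm d}}
\def\e{{\rm e}}
\def\R{\mathbb R}
\def\O{\mathcal O}

\begin{document}
\title[Dirichlet semigroup in weighted spaces]{Dirichlet semigroup in weighted $L^p$-spaces via the Jensen inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Goldys and Peszat on parabolic Dirichlet problems whose Green kernel satisfies Gaussian bounds with linear decay at the boundary. The theorem states that the semigroup is strongly continuous and satisfies a gradient estimate in the $L^p$-space with weight $\min\{\mathrm{dist}(x,\partial\O)^\theta,(1+|x|^2)^{-\delta}\}$, for all $p\ge1$, $0\le\theta<2p-1$ and $\delta\ge0$. We obtain the required bounds from one application of the Jensen inequality and from the triangle inequality. The domain is not decomposed, and all values of the parameters are treated at once. Smoothing and exponential stability follow from the same computation.
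\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This note is concerned with the semigroup $S$ of the Dirichlet problem
\begin{equation}\label{E11}
\left\{\begin{array}{lll}
\dfrac{\partial u}{\partial t}(t,x)=\mathcal A u(t,x),&x\in\O,&t>0,\\[3mm]
u(t,x)=0,&x\in\partial\O,&t>0,\\[2mm]
u(0,x)=\psi(x),&x\in\O,&
\end{array}\right.
\end{equation}
where $\mathcal A$ is a second order elliptic operator in a bounded or unbounded domain $\O\subset\R^d$. The initial datum is taken from an $L^p$-space whose weight behaves near $\partial\O$ like $\rho^\theta$, where $\rho$ is the distance to the boundary.

Such spaces are needed when the zero boundary value in \eqref{E11} is replaced by white noise. Da Prato and Zabczyk \cite{DZ} showed that the solution then fails to be square integrable. Solutions in weighted spaces were constructed in \cite{AB,BGPR}. To view them as Markov processes solving an evolution equation, one has to know that $S$ is a $C_0$-semigroup in the weighted space. On the half-line, Fabbri and Goldys \cite{FG} deduced this from a result of Krylov \cite{Kr}. For the Laplacian on a half-space or a bounded $C^2$-domain it follows from the work of Lindemulder and Veraar \cite{LV}. For general operators and domains it was proved, for all $0\le\theta<2p-1$, by Goldys and Peszat \cite[Theorem 4.6]{GP}.\footnote{Statement numbers and descriptions of proofs in \cite{GP} refer to the arXiv version of September 2021.} Their results on function-valued solutions with boundary noise rest on this theorem.

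The proof in \cite{GP} first separates the weight at the boundary from the weight at infinity, and refers to earlier work for the latter. The former is handled by the Schur test in $L^p(\O,\d y/\rho(y))$. This leads to eight integrals over the layer $\{\rho<\sqrt t\}$ and its complement, two of which are estimated differently according to the sign of $\theta-p+1$. A second argument in \cite[Appendix B]{GP} uses the Jensen inequality for the Gaussian measure and four regions, and reaches only $\theta<p$.

Our observation is that the Jensen inequality gives the whole range if the Gaussian measure is first multiplied by a negative power of the boundary factor $\min\{1,\rho/\sqrt t\}$. The weight can then be moved through the kernel by one pointwise inequality, valid on all of $\O\times\O$. Together these two steps form Lemma \ref{L31}, from which the theorem follows by density and dominated convergence. The sources of the ingredients are discussed in Section \ref{SRelated}.

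\section{Formulation of the problem}

Let $\O\ne\R^d$ be a nonempty open subset of $\R^d$. We write
$$
\rho(x):=\mathrm{dist}(x,\partial\O),\qquad
m_t(x):=\min\left\{1,\frac{\rho(x)}{\sqrt t}\right\},\qquad
g_t(z):=(2\pi t)^{-d/2}\e^{-\frac{|z|^2}{2t}},
$$
and $\langle x\rangle:=(1+|x|^2)^{1/2}$. For $p\ge1$ and $\theta,\delta\ge0$ put
$$
w_{\theta,\delta}(x):=\min\left\{\rho^\theta(x),\langle x\rangle^{-2\delta}\right\},\qquad
L^p_{\theta,\delta}:=L^p\left(\O,w_{\theta,\delta}(x)\,\d x\right).
$$
The following two hypotheses are taken from \cite[Assumptions 4.2 and 4.4]{GP}.

\begin{assumption}\label{A1}
$S=(S(t))$ is a $C_0$-semigroup on $L^2(\O)$ given by
\begin{equation}\label{E21}
S(t)\psi(x)=\int_\O G(t,x,y)\psi(y)\,\d y,\qquad t>0,\ x\in\O.
\end{equation}
The kernel $G$ is differentiable in $x$, and there are $C,c>0$ such that
\begin{equation}\label{E22}
|G(t,x,y)|+\sqrt t\,|\nabla_xG(t,x,y)|\le C\,m_t(y)\,g_{ct}(x-y),\qquad t\in(0,1],\ x,y\in\O.
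\end{equation}
\end{assumption}

\begin{assumption}\label{A2}
To each $c>0$ and $\beta\in(0,1)$ there corresponds a finite $C$ with
$$
\int_\O\rho^{-\beta}(y)\,g_{ct}(x-y)\,\d y\le Ct^{-\beta/2},\qquad t\in(0,1],\ x\in\O.
$$
\end{assumption}

\begin{remark}
In \cite{GP} it is also required that $\mathcal A$ be uniformly elliptic and that $\O$ be a $C^{1,\alpha}$-domain satisfying the connected line condition. This is the setting in which \eqref{E22} is supplied by Cho, Kim and Park \cite{CKP}. We make no use of these further conditions.
\end{remark}

Assumption \ref{A2} is checked in \cite[Lemma 4.5]{GP} for half-spaces and bounded $C^{1,\alpha}$-domains. The next lemma covers more domains. It is not needed for the main theorem, and we leave the definition and the proof to Appendix \ref{App}.

\begin{lemma}\label{L24}
Every uniformly Lipschitz domain, bounded or not, satisfies Assumption \ref{A2}.
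\end{lemma}

We can now state the theorem of Goldys and Peszat.

\begin{theorem}\label{T}
Suppose that Assumptions \ref{A1} and \ref{A2} hold, and that $1\le p<+\infty$, $0\le\theta<2p-1$ and $\delta\ge0$.
\begin{itemize}
\item[(i)] The restriction of each $S(t)$ to $C_c(\O)$ extends uniquely to a bounded operator on $L^p_{\theta,\delta}$, and these operators form a $C_0$-semigroup. They agree with $S(t)$ on $L^p_{\theta,\delta}\cap L^2(\O)$. For $t\in(0,1]$ they are given by \eqref{E21}, where the integral converges absolutely at every $x\in\O$.
\item[(ii)] For $t\in(0,1]$ and $\psi\in L^p_{\theta,\delta}$, the function $S(t)\psi$ is differentiable at every point of $\O$ and
$$
\left|\frac{\partial}{\partial x_i}S(t)\psi\right|_{L^p_{\theta,\delta}}\le\frac{C}{\sqrt t}\,|\psi|_{L^p_{\theta,\delta}},\qquad i=1,\dots,d,
$$
with $C$ independent of $t$ and $\psi$.
\end{itemize}
\end{theorem}

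\begin{remark}
If $G\ge0$, as is the case for the Green kernel of \eqref{E11}, then \eqref{E21} holds almost everywhere for all $\psi\in L^p_{\theta,\delta}$ also when $t>1$. To see this, approximate $\psi\ge0$ from below by bounded functions with bounded support and use (i) and monotone convergence.
\end{remark}

Section \ref{SSemigroup} contains the complete proof of Theorem \ref{T} and a comparison with earlier arguments. In Section \ref{SProperties} we derive smoothing and exponential stability.

\section{Semigroup in weighted spaces}\label{SSemigroup}

We fix $p$, $\theta$, $\delta$ as in Theorem \ref{T} and abbreviate $w:=w_{\theta,\delta}$ and $E:=L^p_{\theta,\delta}$. The constant $C$ may change from line to line, but does not depend on $t\in(0,1]$, on the space variables, or on $\psi$.

\subsection{Preliminaries}

Given $c>0$, define
$$
K_t\psi(x):=\int_\O m_t(y)\,g_{ct}(x-y)\,|\psi(y)|\,\d y.
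$$

\begin{lemma}\label{L31}
For every $c>0$ there is a constant $C$ such that for all $t\in(0,1]$, $x\in\O$ and $\psi\in E$,
\begin{equation}\label{E31}
w(x)\left(K_t\psi(x)\right)^p\le C\int_\O g_{2ct}(x-y)\,|\psi(y)|^p\,w(y)\,\d y.
\end{equation}
In particular, $K_t\psi$ is finite everywhere and $|K_t\psi|_E\le C|\psi|_E$.
\end{lemma}

\begin{proof}
Since $\theta<2p-1$, we can choose $\beta\in(0,1)$ with $p(1+\beta)-\beta\ge\theta$. Consider on $\O$ the measure
$$
\nu(\d y):=m_t^{-\beta}(y)\,g_{ct}(x-y)\,\d y.
$$
As $m_t^{-\beta}\le1+t^{\beta/2}\rho^{-\beta}$, Assumption \ref{A2} gives $\nu(\O)\le C$. By the Jensen inequality and $m_t\le1$,
\begin{equation}\label{E32}
\begin{aligned}
\left(K_t\psi(x)\right)^p=\left(\int_\O m_t^{1+\beta}|\psi|\,\d\nu\right)^p
&\le\nu(\O)^{p-1}\int_\O m_t^{p(1+\beta)}|\psi|^p\,\d\nu\\
&\le C\int_\O m_t^\theta(y)\,g_{ct}(x-y)\,|\psi(y)|^p\,\d y.
\end{aligned}
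\end{equation}

Put $r:=1+|x-y|/\sqrt t$. The functions $\rho$ and $\langle\cdot\rangle$ are $1$-Lipschitz, so
\begin{equation}\label{E33}
m_t(y)\rho(x)\le m_t(y)\rho(y)+m_t(y)|x-y|\le r\rho(y),\qquad
\langle y\rangle\le\langle x\rangle+|x-y|\le r\langle x\rangle.
\end{equation}
Hence
\begin{equation}\label{E34}
m_t^\theta(y)\,w(x)\le\min\left\{r^\theta\rho^\theta(y),\,r^{2\delta}\langle y\rangle^{-2\delta}\right\}\le r^{\theta+2\delta}\,w(y).
\end{equation}
Multiplying \eqref{E32} by $w(x)$ and using \eqref{E34} and $r^{\theta+2\delta}g_{ct}(x-y)\le Cg_{2ct}(x-y)$, we get \eqref{E31}. The last two claims follow because $g_{2ct}$ is bounded and has integral $1$.
\end{proof}

\subsection{Proof of Theorem \ref{T}}

\emph{Extension.} Let $t\in(0,1]$. By \eqref{E22} and Lemma \ref{L31}, the integral in \eqref{E21} converges absolutely for all $\psi\in E$ and $x\in\O$, and defines an operator on $E$ of norm at most $C$. Thus $S(t)$ maps $E\cap L^2(\O)$ into itself, boundedly for the norm of $E$. Since $S(t)=S(t/n)^n$, the same is true for every $t>0$. The subspace $C_c(\O)\subset E\cap L^2(\O)$ is dense in $E$. Therefore the bounded extensions exist, are unique, and inherit the semigroup law.

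\smallskip
\emph{Strong continuity.} The extensions are uniformly bounded for $t\le1$, so it suffices to consider $\psi\in C_c(\O)$. Then $|\psi(y)|\le C_\psi\e^{-|y|}\le C_\psi\e^{-|x|}\e^{|x-y|}$ for some constant $C_\psi$, and \eqref{E22} gives
$$
|S(t)\psi(x)|\le CC_\psi\,\e^{-|x|}\int_{\R^d}\e^{|z|}g_c(z)\,\d z,\qquad t\in(0,1].
$$
The right hand side belongs to $E$, as $w\le1$. Moreover, $S(t)\psi\to\psi$ in $L^2(\O)$ as $t\downarrow0$, so every sequence $t_n\downarrow0$ has a subsequence along which the convergence holds almost everywhere. By dominated convergence, $S(t)\psi\to\psi$ in $E$. This proves (i).

\smallskip
\emph{Gradient estimate.} Fix $t\in(0,1]$, $\psi\in E$ and $x_0\in\O$. If $|x-x_0|\le\sqrt t$, then $|x-y|^2\ge\frac12|x_0-y|^2-t$, and so
\begin{equation}\label{E35}
g_{ct}(x-y)\le Cg_{2ct}(x_0-y).
\end{equation}
Consequently, for all $x$ in a small ball around $x_0$,
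$$
|\nabla_xG(t,x,y)\psi(y)|\le Ct^{-1/2}\,m_t(y)\,g_{2ct}(x_0-y)\,|\psi(y)|.
$$
This majorant is integrable in $y$ by Lemma \ref{L31} with $2c$ in place of $c$. By the mean value theorem and dominated convergence, $S(t)\psi$ is differentiable at $x_0$, and its gradient is obtained by differentiating under the integral sign. Now \eqref{E22} gives $|\nabla S(t)\psi|\le Ct^{-1/2}K_t\psi$ on $\O$, and (ii) follows from Lemma \ref{L31}. \qed

\begin{remark}
If $0\le\theta\le p$, we may take $\beta=0$ in the proof of Lemma \ref{L31}. Then $\nu(\O)\le1$, and Assumption \ref{A2} is not needed. This recovers the result of \cite[Appendix B]{GP} and adds the endpoint $\theta=p$, including the case $p=\theta=1$.
\end{remark}

\subsection{Related results}\label{SRelated}

The closest earlier argument is \cite[Appendix B]{GP}. It contains the Jensen step with $\beta=0$, and it uses the Lipschitz continuity of $\rho$ within the separate regions. The second inequality in \eqref{E33} is a form of Peetre's inequality, and a variant appears in the proof of \cite[Lemma 5.1]{GP}. Sharing powers of a boundary factor between the two integrals in the H\"older inequality is also an established device. It is used for space-time potentials by Kozlov and Nazarov \cite[Appendix]{KN}, and for stochastic convolutions in an angle by Cioica-Licht, Kim, Lee and Lindner \cite[Section 2]{CKLL}.

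The Schur test is itself a consequence of the H\"older inequality, so the gain lies in the choice of the test function. The proof in \cite{GP} tests the kernel against $\rho^{-(\theta+1)/p}$, whereas \eqref{E32} tests it against $m_t^{-1-\beta}$. The latter function equals $1$ outside the layer $\{\rho<\sqrt t\}$. For this reason the first integral to be bounded, $\nu(\O)$, is controlled directly by Assumption \ref{A2}. The second is controlled by \eqref{E34}, whatever the positions of $x$ and $y$.

Much more is known for $\mathcal A=\Delta$ and $p>1$. Lindemulder and Veraar \cite{LV} bound the semigroup on a half-space by reducing its explicit kernel to dimension one, and show that the restriction $\theta<2p-1$ is optimal. They also obtain a bounded $H^\infty$-calculus, which they transfer to bounded $C^2$-domains by localization. This theory has been extended to weighted Sobolev spaces on a half-space in \cite{LLRV1,R}, and to bounded $C^{1,\lambda}$-domains in \cite{LLRV2}. These results concern the Laplacian and do not contain Theorem \ref{T}.

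\section{Properties of the semigroup on weighted spaces}\label{SProperties}

We keep the hypotheses of Theorem \ref{T}. The following estimate is stated in \cite[Lemma 5.1]{GP}. The proof there uses $\rho^{p-\theta}\le t^{(p-\theta)/2}$ on $\{\rho<\sqrt t\}$, which requires $\theta\le p$. The argument below applies to all $\theta\in[0,2p-1)$.

\begin{proposition}\label{P41}
For $t\in(0,1]$ and $\psi\in L^p_{\theta,\delta}$ we have
$$
|S(t)\psi|_{L^p_{0,\delta}}\le Ct^{-\frac{\theta}{2p}}\,|\psi|_{L^p_{\theta,\delta}}.
$$
\end{proposition}

\begin{proof}
Since $t^{\theta/2}m_t^\theta\le\min\{1,\rho^\theta\}$, the second inequality in \eqref{E33} gives
$$
t^{\theta/2}m_t^\theta(y)\,\langle x\rangle^{-2\delta}\le r^{2\delta}\min\{1,\rho^\theta(y)\}\,\langle y\rangle^{-2\delta}\le r^{2\delta}w(y).
$$
Using this instead of \eqref{E34}, we obtain \eqref{E31} with $w(x)$ replaced by $t^{\theta/2}w_{0,\delta}(x)$. It remains to integrate in $x$ and recall that $|S(t)\psi|\le CK_t\psi$.
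\end{proof}

Exponential stability now follows exactly as in \cite[Theorem 5.2]{GP}.

\begin{corollary}
Let $\alpha>0$. If the norm of $S(t)$ on $L^p_{0,\delta}$ is at most $M\e^{-\alpha t}$ for all $t\ge0$, then its norm on $L^p_{\theta,\delta}$ is at most $M'\e^{-\alpha t}$ for some $M'$ and all $t\ge0$.
\end{corollary}

\begin{proof}
For $t\le1$ the operators are uniformly bounded. For $t>1$ and $\psi\in C_c(\O)$, the inequality $w_{\theta,\delta}\le w_{0,\delta}$ and Proposition \ref{P41} give
$$
|S(t)\psi|_{L^p_{\theta,\delta}}\le|S(t-1)S(1)\psi|_{L^p_{0,\delta}}\le CM\e^{-\alpha(t-1)}|\psi|_{L^p_{\theta,\delta}}.
$$
The claim follows by density.
\end{proof}

\appendix
\section{Proof of Lemma \ref{L24}}\label{App}

We call $\O$ \emph{uniformly Lipschitz} if there are $r_0,\Lambda>0$ with the following property. For every $q\in\partial\O$ there are orthonormal coordinates $y=(y_1,\mathbf y)$ and a $\Lambda$-Lipschitz function $h$ on $\R^{d-1}$ such that
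$$
\O\cap B(q,r_0)=\{y\in B(q,r_0)\colon y_1>h(\mathbf y)\}.
$$
Examples are bounded $C^{1,\alpha}$-domains, slabs, and regions above Lipschitz graphs.

Let $\beta\in(0,1)$. We first show that
\begin{equation}\label{EA}
\int_{\O\cap B(z,s)}\rho^{-\beta}(y)\,\d y\le Cs^{d-\beta},\qquad z\in\R^d,\ 0<s\le r_0/6.
\end{equation}
This is clear if $\rho\ge s$ on $\O\cap B(z,s)$. Otherwise $B(z,s)\subset B(q,3s)$ for some $q\in\partial\O$. Let $y\in\O\cap B(q,3s)$, and let $v$ be a boundary point nearest to $y$. Then $v\in B(q,6s)$, so $v_1=h(\mathbf v)$ and
$$
0<y_1-h(\mathbf y)\le|y_1-v_1|+\Lambda|\mathbf y-\mathbf v|\le(1+\Lambda)\rho(y)\le3(1+\Lambda)s.
$$
Integrating first in $y_1$, we bound the left hand side of \eqref{EA} by
$$
(1+\Lambda)^\beta(6s)^{d-1}\int_0^{3(1+\Lambda)s}u^{-\beta}\,\d u=Cs^{d-\beta}.
$$

Now let $t\in(0,1]$ and $s:=\sqrt t\,\min\{1,r_0/6\}$. As in \eqref{E35}, we have $g_{ct}(x-y)\le Cg_{2ct}(x-z)$ for $z\in B(y,s)$. Averaging over such $z$ and using the Tonelli theorem and \eqref{EA}, we find
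\begin{align*}
\int_\O\rho^{-\beta}(y)\,g_{ct}(x-y)\,\d y
&\le Cs^{-d}\int_{\R^d}g_{2ct}(x-z)\int_{\O\cap B(z,s)}\rho^{-\beta}(y)\,\d y\,\d z\\
&\le Cs^{-\beta}\le Ct^{-\beta/2}.
\end{align*}
This is Assumption \ref{A2}. \qed

\end{document}
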